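\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\kk}{\Bbbk}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\fg}{\mathfrak g}
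\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Lattices of higher rank in the real Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-uniform lattice in a simple Lie group of real rank at least two, we find the least dimension of a real algebraic variety on which it acts birationally with infinite image. As an application, we show that $\Cr_m(\CC)$ embeds into $\Cr_n(\RR)$ if and only if $n\geq 2m$.
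\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a geometrically integral variety over a field $\kk$ of characteristic zero. Denote by $\Bir(X)$ the group of its birational self-maps defined over $\kk$. For $X=\PP^n_\kk$ this is the {\it Cremona group} $\Cr_n(\kk)$. Given an abstract group $\Gamma$, one would like to know in which dimensions it has an infinite image in some $\Bir(X)$.

The model for this question comes from differential geometry. Let $\Gamma$ be a non-uniform lattice in a simple Lie group $H$ of real rank at least two, and let $v(H)$ be the least codimension of a proper parabolic subgroup of $H$. In its sharp form, R.~Zimmer's conjecture predicts that every smooth action of $\Gamma$ on a compact manifold of dimension less than $v(H)$ has finite image. For $\SL_n(\ZZ)$ this was proved by A.~Brown, D.~Fisher and S.~Hurtado \cite{bfh}. If $H$ is not split, then $v(H)$ can be much larger than the rank and the problem is harder. Many such groups were treated by J.~An, A.~Brown and Z.~Zhang \cite{abz}. These results do not apply to birational maps, which may have real points of indeterminacy.

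Birational actions of lattices on surfaces were studied by J.~D\'eserti \cite{des} and S.~Cantat \cite{can11}. The case of arbitrary dimension was taken up by S.~Cantat and J.~Xie \cite{cx}. Building on $p$-adic arguments of H.~Bass and A.~Lubotzky \cite{bl} and of J.~Bell \cite{bell}, they proved that a complex variety with a faithful birational action of $\Gamma$ has dimension at least the real rank of $H$. In fact, their method bounds this dimension from below by that of the smallest complex flag variety of the complexification of $H$.

Over $\CC$ this bound cannot be improved. Over $\RR$ it may be only a half of the one suggested by Zimmer's conjecture. For instance, both $\SL_n(\ZZ[i])$ and the lattices in $\SU(p,q)$, $p+q=n$, act on $\PP^{n-1}_\CC$, so complexifying a real action gives nothing better than $\dim X\geq n-1$. The expected bounds are $2n-2$ and, for $n\geq5$, $2n-3$.

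In this paper we find the sharp bound over $\RR$. Write $H=\bH(\RR)^\circ$, where $\bH$ is an adjoint real algebraic group, and let $b(H)$ be the least dimension of a flag variety of $\bH$ defined over $\RR$, with or without real points (see subsection \ref{subsec:flags}). The values of $b(H)$ are listed in Table \ref{table:b}. Our main results are two theorems.

\begin{thm}\label{thm:real}
Let $H$ be a connected simple Lie group with trivial centre and of real rank at least two, and let $\Gamma\subset H$ be a non-uniform lattice.
\begin{enumerate}
\item The least dimension of a geometrically integral real variety $X$ admitting a homomorphism $\Gamma\to\Bir(X)$ with infinite image is equal to $b(H)$.
\item Suppose that $H$ is not locally isomorphic to $\SL_m(\HH)$, $\Sp(p,q)$, $\SO^*(2m)$ with $m\geq 5$, or $E_{7(-5)}$. Then $b(H)=v(H)$. The group $\Gamma$ embeds into $\Cr_n(\RR)$ for $n\geq v(H)$, while for $n<v(H)$ every homomorphism $\Gamma\to\Cr_n(\RR)$ has finite image.
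\end{enumerate}
\end{thm}

The lower bound is a special case of the next theorem, which holds over any field of characteristic zero and also applies to many uniform lattices. Its hypotheses are recalled in subsection \ref{subsec:arith}.

\begin{thm}\label{thm:general}
Let $\bG$ be a simply connected almost $\QQ$-simple algebraic group, and let $\Gamma\subset\bG(\QQ)$ be an infinite arithmetic subgroup with property {\rm (T)} and finite congruence kernel. Let $X$ be a geometrically integral variety over $\kk$, and suppose that there is a homomorphism $\Gamma\to\Bir(X)$ with infinite image. Then for every $\sigma\in\Gal(\overline\kk/\kk)$ the group $\bG_{\overline\kk}$ has a proper parabolic subgroup $P$ whose conjugacy class is $\sigma$-invariant and such that
\[
\dim X\geq\dim \bG_{\overline\kk}/P.
\]
If $\Gal(\overline\kk/\kk)$ acts on the Dynkin diagram of $\bG$ through a cyclic group generated by $\sigma$, then the resulting lower bound is attained.
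\end{thm}

Cantat proved in \cite{can14} that $\Cr_m(\CC)$ does not embed into $\Cr_n(\CC)$ for $n<m$. Theorem \ref{thm:general} allows us to compare Cremona groups over different fields.

\begin{cor}\label{cor:cremona}
\begin{enumerate}
\item There is an embedding of abstract groups $\Cr_m(\CC)\hookrightarrow\Cr_n(\RR)$ if and only if $n\geq 2m$.
\item Let $F$ be a number field of degree $\delta$ such that some element of $\Gal(\overline\QQ/\QQ)$ permutes the embeddings $F\to\overline\QQ$ in a single cycle, and let $m\geq 2$. Then $\Cr_m(F)$ embeds into $\Cr_n(\QQ)$ if and only if $n\geq\delta m$.
\end{enumerate}
\end{cor}

The condition in (2) holds for cyclic fields, for fields of prime degree, and for fields whose Galois closure has group $\mathfrak S_\delta$.

\begin{rem}
Three questions are not settled here. For the four families excluded in Theorem \ref{thm:real} (2), the varieties which realise $b(H)$ in our proof have no real points. For them we only show that the least $n$ with $\Gamma\subset\Cr_n(\RR)$ lies between $b(H)$ and $v(H)$. Uniform lattices are covered only when their congruence kernel is finite. Finally, we do not claim that Theorem \ref{thm:general} is sharp when the Galois action is not cyclic.
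\end{rem}

The passage from a birational action to $p$-adic vector fields is the method of Cantat and Xie. We go through it in full, because we have to control the $p$-adic field at every step. The new point is that this field can be chosen so that its Galois group acts on the Dynkin diagram exactly as $\sigma$ does. For a real variety this means that a Frobenius element takes the place of the complex conjugation. We combine this with a bound for codimensions of subalgebras which takes the Galois action into account.

The plan of the paper is the following. Section \ref{sec:prelim} contains the necessary facts on flag varieties and arithmetic groups, and the bound for subalgebras. In Section \ref{sec:reduction} we choose the prime and find a periodic point of the reduced action. In Section \ref{sec:fields} we prove Theorem \ref{thm:general}. Theorem \ref{thm:real} and Corollary \ref{cor:cremona} are deduced in Section \ref{sec:real}.

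\section{Preliminaries}\label{sec:prelim}

From now on all varieties are geometrically integral. We fix an algebraic closure $\overline\kk$ of $\kk$ and denote by $\overline\QQ$ the algebraic closure of $\QQ$ in it.

\subsection{Flag varieties}\label{subsec:flags}

We refer to \cite{bt} and \cite{tits} for the material of this subsection. Let $\bG$ be a connected semisimple group over a field $L$ of characteristic zero, and let $\Delta$ be the set of simple roots of $\bG_{\overline L}$. The group $\Gal(\overline L/L)$ acts on the Dynkin diagram $\Delta$, and hence on the dominant weights. This action factors through a finite quotient and is compatible with field extensions. If $V$ is a representation of $\bG$ defined over $L$, then the set of highest weights of $V_{\overline L}$ is Galois-invariant.

For a nonempty subset $I\subset\Delta$, let $\Phi_I$ be the set of positive roots whose support meets $I$. Let $\cP_I$ be the variety of parabolic subgroups conjugate to the standard one whose Levi subgroup has simple roots $\Delta\setminus I$. We call $\cP_I$ a {\it flag variety} of $\bG$. We have
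\[
\dim\cP_I=|\Phi_I|.
\]
If $I$ is Galois-invariant, then $\cP_I$ and the action of $\bG$ on it are defined over $L$. In this case $\cP_I(L)\neq\varnothing$ if and only if $I$ consists of distinguished vertices of the Tits index of $\bG$. A flag variety with an $L$-point is $L$-rational, since its big Bruhat cell is an affine space.

\begin{mydef}
For a subgroup $\Theta\subset\Gal(\overline L/L)$ put
\[
b(\bG,\Theta)=\min\big\{|\Phi_I|:\ \varnothing\neq I\subset\Delta,\ I\text{ is }\Theta\text{-invariant}\big\}.
\]
\end{mydef}

Thus $b(H)=b(\bH,\Gal(\CC/\RR))$, and the inequality of Theorem \ref{thm:general} reads $\dim X\geq b(\bG,\langle\sigma\rangle)$.

\subsection{Arithmetic groups}\label{subsec:arith}

Let $\bG\subset\GL_N$ be a simply connected almost $\QQ$-simple group. A subgroup of $\bG(\QQ)$ is {\it arithmetic} if it is commensurable with $\bG(\ZZ)$. The hypotheses of Theorem \ref{thm:general} pass to subgroups of finite index, so in proving the lower bound we may assume that $\Gamma\subset\bG(\ZZ)$. Denote by $\widehat\Gamma$ the profinite completion of $\Gamma$. The {\it congruence kernel} is the kernel of the natural homomorphism
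\begin{equation}\label{eq:cong}
\widehat\Gamma\longrightarrow\prod_{\ell}\bG(\ZZ_\ell).
\end{equation}
If $\Gamma$ is infinite, then $\bG(\RR)$ is not compact, and the image of \eqref{eq:cong} is open by the strong approximation theorem \cite[Theorem 7.12]{pr}.

\begin{thm}[\cite{bms}, \cite{rag1}, \cite{rag2}]\label{thm:csp}
If $\bG$ is $\QQ$-isotropic and has real rank at least two, then the congruence kernel is finite.
\end{thm}

The same is known for many anisotropic groups, see the survey \cite{prra}. We will use this property in the following form.

\begin{lem}\label{lem:prop}
Let $\Gamma\subset\bG(\ZZ)$ be an infinite arithmetic group with finite congruence kernel, and let $\cN$ be a pro-$p$ group. Suppose that a subgroup $\Gamma_1\subset\Gamma$ of finite index has a homomorphism to $\cN$ with infinite image. Then some compact open subgroup $K_p\subset\bG(\QQ_p)$ has a continuous homomorphism to $\cN$ with infinite image.
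\end{lem}

\begin{proof}
The given homomorphism extends continuously to the open subgroup $\widehat\Gamma_1\subset\widehat\Gamma$. Choose an open subgroup $W\subset\widehat\Gamma_1$ which meets the congruence kernel trivially. Then \eqref{eq:cong} identifies $W$ with an open subgroup of $\prod_\ell\bG(\ZZ_\ell)$. After shrinking $W$, we may assume that $W=\prod_\ell K_\ell$, where $K_\ell$ is an open pro-$\ell$ subgroup for $\ell$ in a finite set $T$, and $K_\ell=\bG(\ZZ_\ell)$ for $\ell\notin T$. We may take $T$ so large that $\bG$ has smooth, semisimple and simply connected reduction outside $T$.

For $\ell\notin T$ the group $K_\ell$ is an extension of $\bG(\FF_\ell)$ by a pro-$\ell$ group, and $\bG(\FF_\ell)$ is generated by elements of $\ell$-power order \cite[Theorem 12.4]{st}. Hence every $K_\ell$ with $\ell\neq p$ maps trivially to $\cN$. So the image of $K_p$ coincides with the image of $W$, which is infinite.
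\end{proof}

Recall that a group $\Gamma$ has {\it property} (T) if there are a finite generating set $S$ and a number $\varepsilon>0$ with the following property: a unitary representation of $\Gamma$ has a nonzero invariant vector as soon as it contains a vector $u$ with $\|su-u\|<\varepsilon\|u\|$ for all $s\in S$. Lattices in simple Lie groups with finite centre and of real rank at least two have property (T), see \cite[Chapter 1]{bhv}.

\begin{lem}\label{lem:T}
Let $\Gamma$, $S$ and $\varepsilon$ be as above. Let $\Omega$ be a finite subset of a $\Gamma$-set such that $2|s\Omega\setminus\Omega|<\varepsilon^2|\Omega|$ for all $s\in S$. Then some point of $\Omega$ has a finite $\Gamma$-orbit.
\end{lem}

\begin{proof}
Put $Y=\Gamma\cdot\Omega$, and let $u\in\ell^2(Y)$ be the characteristic function of $\Omega$. We have $\|su-u\|^2=2|s\Omega\setminus\Omega|$, so $\ell^2(Y)$ contains a nonzero invariant function. Its support is a union of finite orbits, and every orbit in $Y$ meets $\Omega$.
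\end{proof}

\subsection{Subalgebras of small codimension}

The next proposition is the place where the Galois action turns into a bound on the dimension. The last step of its proof is an infinitesimal form of the local structure theorem of M.~Brion, D.~Luna and Th.~Vust \cite{blv}.

\begin{prop}\label{prop:subalgebra}
Let $\bG$ be a connected semisimple group over a field $L$ of characteristic zero, with Lie algebra $\fg$. Then for every proper Lie subalgebra $\fh\subset\fg$ defined over $L$ we have
\[
\codim\fh\geq b\big(\bG,\Gal(\overline L/L)\big).
\]
\end{prop}

\begin{proof}
Suppose first that $\fh$ is an ideal. Then the complementary ideal $\fg'$ is defined over $L$. Its simple roots form a nonempty invariant set $I$, and $|\Phi_I|<\dim\fg'=\codim\fh$.

Now suppose that $\fh$ is not an ideal, and put $r=\dim\fh$. Let $Z\subset\PP(\Lambda^r\fg)$ be the closure of the $\bG$-orbit of the point $\Lambda^r\fh$. This is a geometrically integral variety over $L$. The Lie algebra of the stabiliser of our point is the normaliser of $\fh$, which contains $\fh$ and is different from $\fg$. Therefore
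\[
0<\dim Z\leq\codim\fh.
\]

Let $R=\bigoplus R_j$ be the homogeneous coordinate ring of $Z_{\overline L}$, and let $M$ be the set of all highest weights occurring in the $\bG$-modules $R_j$. The set $M$ is Galois-invariant, because these modules are defined over $L$. It is closed under addition, because $R$ is a domain. It contains a nonzero weight, because $\bG$ acts nontrivially on $Z$. Taking the sum over the Galois orbit of this weight, we obtain a nonzero invariant weight $\mu\in M$. Put
\[
I=\{\alpha\in\Delta:\ \langle\mu,\alpha^\vee\rangle>0\}.
\]
This set is nonempty and Galois-invariant, and $\langle\mu,\beta^\vee\rangle>0$ for every $\beta\in\Phi_I$. It remains to show that $\dim Z\geq|\Phi_I|$.

Let $s\in R$ be a homogeneous highest weight vector of weight $\mu$. Choose root vectors $e_\beta$ so that $[e_\beta,e_{-\beta}]=\beta^\vee$. They act by derivations on $R$ and on the field $\overline L(Z)$. Consider the functions
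\[
f_\beta=\frac{e_{-\beta}\,s}{s}\in\overline L(Z),\qquad \beta\in\Phi_I.
\]
For $\gamma\in\Phi_I$ we have $e_\gamma s=0$, whence
\[
e_\gamma f_\beta=\frac{[e_\gamma,e_{-\beta}]\,s}{s}.
\]
If $\gamma=\beta$, this is the nonzero constant $\langle\mu,\beta^\vee\rangle$. If $\gamma\neq\beta$ and the height of $\gamma$ is at least that of $\beta$, then $[e_\gamma,e_{-\beta}]$ is either zero or a positive root vector, so $e_\gamma f_\beta=0$. Thus, once $\Phi_I$ is ordered by height, the matrix $(e_\gamma f_\beta)$ is triangular and invertible. It follows that the differentials $df_\beta$ are linearly independent over $\overline L(Z)$, and $\dim Z\geq|\Phi_I|$.
\end{proof}

\section{Reduction modulo a prime}\label{sec:reduction}

In this section and the next one, $\bG$, $\Gamma$, $X$ and $\sigma$ are as in Theorem \ref{thm:general}. We denote by $\rho:\Gamma\to\Bir(X)$ the given homomorphism and put $d=\dim X$. Since $\rho(\Gamma)$ is infinite, $d\geq 1$. We fix $S$ and $\varepsilon$ as in the definition of property (T).

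\subsection{A model over a finitely generated ring}\label{subsec:model}

Replacing $X$ by an open subset, we may assume that it is smooth and affine. The variety $X$ and the maps $\rho(s)$, $s\in S$, are defined over a finitely generated subfield $K\subset\kk$. So we may regard $X$ as a variety over $K$ and $\rho(\Gamma)$ as a group of birational maps over $K$. Put
\[
K_0=K\cap\overline\QQ.
\]
This is a number field which is algebraically closed in $K$. Since $K_0\subset\kk$, {\it the automorphism $\sigma$ acts trivially on $K_0$}.

By the usual spreading out, there are an integer $N_0\geq1$, a finitely generated subring $A\subset K$ with field of fractions $K$, and a model $\cX$ of $X$ over $A$ with the following properties.
\begin{description}
\item[(i)] The ring $A$ contains $A_0=\cO_{K_0}[1/N_0]$, and $\Spec A\to\Spec A_0$ is smooth and surjective with geometrically irreducible fibres.
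\item[(ii)] The scheme $\cX$ is affine and smooth over $A$, and all its fibres are geometrically irreducible of dimension $d$.
\item[(iii)] For every $s\in S$ the map $\rho(s)$ extends to an open embedding $\cU_s\to\cX$ over $A$, where $\cU_s\subset\cX$ is an open subset meeting every fibre.
\end{description}

\subsection{The choice of the prime}

Fix a finite Galois extension $E/\QQ$ inside $\overline\QQ$ which contains $K_0$ and is such that $\Gal(\overline\QQ/E)$ acts trivially on the Dynkin diagram $\Delta$ of $\bG$. The following lemma refines the classical embedding lemma of C.~Lech \cite{lech}.

\begin{lem}\label{lem:prime}
There exist an odd prime $p$, an embedding $\overline\QQ\to\overline\QQ_p$ and an injective homomorphism $A\to\ZZ_p$ with the following property. If $L/\QQ_p$ is an unramified extension whose degree is coprime to $[E:\QQ]$, then $\Gal(\overline\QQ_p/L)$ and $\langle\sigma\rangle$ have the same image in $\Aut(\Delta)$.
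\end{lem}

\begin{proof}
By the Chebotarev density theorem, there are infinitely many primes $\mathfrak P$ of $E$, unramified over $\QQ$, whose Frobenius element is $\sigma|_E$. Take such a prime lying over a large prime number $p$, and choose an embedding $\overline\QQ\to\overline\QQ_p$ which induces $\mathfrak P$. If $L/\QQ_p$ is unramified of degree $e$, then the image of $\Gal(\overline\QQ_p/L)$ in $\Gal(E/\QQ)$ is generated by $(\sigma|_E)^e$. For $e$ coprime to $[E:\QQ]$ this is the group generated by $\sigma|_E$, as required.

Since $\sigma$ is trivial on $K_0$, our embedding sends $K_0$ to $\QQ_p$. For $p\nmid N_0$ it sends $A_0$ to $\ZZ_p$. Put $\mathcal Y=\Spec(A\otimes_{A_0}\ZZ_p)$. By {\bf (i)} and the Lang--Weil estimates \cite{lw}, we have $\mathcal Y(\FF_p)\neq\varnothing$ if $p$ is large enough. By Hensel's lemma, $\mathcal Y(\ZZ_p)$ is then a nonempty compact $p$-adic manifold. The generic fibre of $\mathcal Y$ is smooth and irreducible, so the zero set of any nonzero element of $A$ is nowhere dense in $\mathcal Y(\ZZ_p)$. As $A$ is countable, Baire's theorem gives a point outside all these sets. This point is an injective homomorphism $A\to\ZZ_p$.
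\end{proof}

\subsection{A periodic point}

We fix the data provided by Lemma \ref{lem:prime}. For $e\geq1$ let $L$ be the unramified extension of $\QQ_p$ of degree $e$, let $O$ be its ring of integers, and put $q=p^e$. The embedding $A\to O$ gives a smooth affine $O$-scheme $\cX_O$ with generic fibre $X_L$. The group $\Gamma$ acts on the field $L(X_L)$ by $L$-automorphisms, and the kernel of this action is $\ker\rho$.

The idea of finding periodic points by property (T) and point counting is taken from \cite{cx}. It requires $e$ to be large, which is compatible with the condition of Lemma \ref{lem:prime}.

\begin{prop}\label{prop:periodic}
For every sufficiently large $e$ there is a point $x\in\cX_O(\FF_q)$ such that the local ring $\cO_{\cX_O,x}\subset L(X_L)$ is invariant under a subgroup of finite index in $\Gamma$.
\end{prop}

\begin{proof}
The group $\Gamma$ acts on the set of all subrings of $L(X_L)$. Let $\Omega$ be the set of local rings $\cO_{\cX_O,x}$, where $x\in\cX_O(\FF_q)$. As $\cX_O$ is affine, distinct points give distinct rings. By {\bf (ii)} and the Lang--Weil estimates,
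\[
|\Omega|=q^d\big(1+o(1)\big)\quad\text{as }e\to\infty.
\]
If $x$ lies in $\cU_s$, then by {\bf (iii)} the element $s$ takes the local ring of $x$ to the local ring of the $\FF_q$-point $\rho(s)(x)$. The complement of $\cU_s$ in the special fibre is a closed subset of dimension less than $d$ which is defined over $\FF_p$. Hence $|s\Omega\setminus\Omega|\leq Cq^{d-1}$, where $C$ does not depend on $e$. For large $e$ we can apply Lemma \ref{lem:T}.
\end{proof}

\section{Vector fields on a $p$-adic polydisc}\label{sec:fields}

In this section we prove Theorem \ref{thm:general}. Choose $e$ coprime to $[E:\QQ]$ and so large that Proposition \ref{prop:periodic} holds. Let $x$ be the point given by that proposition, and let $\Gamma_0\subset\Gamma$ be the stabiliser of its local ring.

Since $\cX_O$ is smooth over $O$ and $x$ is an $\FF_q$-point, the completion of $\cO_{\cX_O,x}$ is isomorphic to
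\[
B=O[[t_1,\ldots,t_d]],
\]
with maximal ideal $\fm=(p,t_1,\ldots,t_d)$. We obtain a homomorphism $\Gamma_0\to\Aut_O(B)$. An element which acts trivially on $B$ acts trivially on $L(X_L)$, so the image of this homomorphism is infinite.

Denote by $\cN_j$ the kernel of the action of $\Aut_O(B)$ on the finite ring $B/\fm^j$. These subgroups define a profinite topology on $\Aut_O(B)$. For $j\geq2$ the map $\varphi\mapsto(\varphi(t_i)-t_i)_i$ embeds $\cN_j/\cN_{j+1}$ into the additive group $(\fm^j/\fm^{j+1})^d$. Hence $\cN_2$ is a pro-$p$ group of finite index in $\Aut_O(B)$. Applying Lemma \ref{lem:prop} to the preimage of $\cN_2$ in $\Gamma_0$, we get a compact open subgroup $K_p\subset\bG(\QQ_p)$ and a continuous homomorphism
\[
\theta:K_p\longrightarrow\cN_2
\]
with infinite image.

Let $D=O\langle y_1,\ldots,y_d\rangle$ be the ring of power series whose coefficients tend to zero, and put $\mathcal D=D[1/p]$. This is the Banach $L$-algebra of analytic functions on the closed unit polydisc, and $D$ is its unit ball. Denote by $\fg$ the Lie algebra of $\bG$.

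\begin{lem}\label{lem:fields}
There is a nonzero homomorphism of Lie algebras over $L$ from $\fg\otimes_\QQ L$ to the algebra of continuous $L$-derivations of $\mathcal D$.
\end{lem}

\begin{proof}
The substitution $t_i=py_i$ embeds $B$ into $D$ and sends $\fm^j$ to $p^jD$. Let $\varphi\in\cN_j$, where $j\geq2$, and write $\varphi(t_i)=t_i+a_i$ with $a_i\in\fm^j$. Then $\varphi$ has a unique extension to a continuous $O$-algebra endomorphism of $D$, namely
\[
y_i\longmapsto y_i+p^{-1}a_i(py_1,\ldots,py_d).
\]
This extension is congruent to the identity modulo $p^{j-1}$. By uniqueness, we obtain a faithful action of $\cN_2$ on $\mathcal D$ such that
\[
\|\varphi-{\rm id}\|\leq p^{1-j}\quad\text{for }\varphi\in\cN_j,
\]
where $\|\cdot\|$ is the operator norm. So $\theta$ is a continuous homomorphism from $K_p$ to the group of units of the Banach algebra $\End(\mathcal D)$ of bounded $L$-linear operators.

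Both groups are Lie groups over $\QQ_p$, the second one being modelled on a Banach space. Every continuous homomorphism between such groups is analytic \cite[Chapter III, \S8, no.~1, Theorem 1]{bou}. Its differential is a homomorphism of Lie algebras $\lambda:\fg\otimes\QQ_p\to\End(\mathcal D)$, and $\theta(\exp\xi)=\exp\lambda(\xi)$ for all small $\xi$. In particular,
\[
\lambda(\xi)=\lim_{n\to\infty}p^{-n}\big(\theta(\exp p^n\xi)-{\rm id}\big).
\]
The operators $\theta(\exp p^n\xi)$ are algebra automorphisms tending to the identity, so $\lambda(\xi)$ is a derivation. If $\lambda$ were zero, then $\theta$ would be trivial on an open subgroup of $K_p$, and its image would be finite. Thus $\lambda\neq0$, and it remains to extend $\lambda$ by $L$-linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\lambda$ be the homomorphism of Lemma \ref{lem:fields}. A continuous derivation is determined by its values on $y_1,\ldots,y_d$, so one of the series $\lambda(\xi)y_i$ is nonzero. Choose a point $a\in O^d$ at which this series does not vanish. Let $\fh$ be the kernel of the nonzero $L$-linear map
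\[
\fg\otimes L\longrightarrow L^d,\qquad \xi\longmapsto\big((\lambda(\xi)y_1)(a),\ldots,(\lambda(\xi)y_d)(a)\big).
\]
Equivalently, $\fh$ consists of those $\xi$ for which $\lambda(\xi)$ preserves the maximal ideal of $a$. Hence $\fh$ is a proper Lie subalgebra of $\fg\otimes L$, defined over $L$, and its codimension is at most $d$. By Proposition \ref{prop:subalgebra} and Lemma \ref{lem:prime},
\[
d\geq b\big(\bG_L,\Gal(\overline\QQ_p/L)\big)=b(\bG,\langle\sigma\rangle).
\]
This proves the first assertion.

Suppose now that the image of $\Gal(\overline\kk/\kk)$ in $\Aut(\Delta)$ is generated by $\sigma$. Take a $\sigma$-invariant set $I$ with $|\Phi_I|=b(\bG,\langle\sigma\rangle)$. Then the flag variety $\cP_I$ is defined over $\kk$, and the connected group $\bG_\kk$ acts on it nontrivially. By Borel's density theorem $\Gamma$ is Zariski dense in $\bG$, so its image in $\Aut(\cP_I)$ is infinite.
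\end{proof}

\section{The real case}\label{sec:real}

\subsection{The numbers $b(H)$}

Let $H=\bH(\RR)^\circ$ be as in Theorem \ref{thm:real}, and let $\sigma$ be the complex conjugation. The number $|\Phi_I|$ increases with $I$, so to compute $b(H)$ it suffices to consider single orbits of $\sigma$ on $\Delta$. We number the simple roots as in Bourbaki. There are three cases.

{\bf 1.} {\it The diagram is connected and $\sigma$ acts trivially.} The minimum is attained at $I=\{7\}$ in type $E_7$, at $I=\{8\}$ in type $E_8$, and at $I=\{1\}$ in the other types. For the types $A_r$, $B_r$, $C_r$, $D_r$ ($r\geq4$), $E_6$, $E_7$, $E_8$, $F_4$, $G_2$ it equals $r$, $2r-1$, $2r-1$, $2r-2$, $16$, $27$, $57$, $15$, $5$, respectively.

{\bf 2.} {\it The diagram is connected and $\sigma$ acts nontrivially.} In type $A_{n-1}$ the orbit $\{i,n-i\}$, $i<n/2$, gives $i(2n-3i)$, and the middle vertex gives $n^2/4$. The minimum is $2n-3$, attained at $\{1,n-1\}$, unless $n=4$. For $n=4$ it is $4$, attained at $\{2\}$. In type $D_r$ we may assume that $\sigma$ fixes the vertex $1$, and the minimum is still $2r-2$. In type $E_6$ the orbits $\{2\}$, $\{1,6\}$, $\{4\}$, $\{3,5\}$ give $21$, $24$, $29$, $31$.

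{\bf 3.} {\it The group $H$ is complex.} Then $\Delta$ has two components, which are exchanged by $\sigma$. The minimum is twice the one found in the first case.

The result is summarised in Table \ref{table:b}, where groups are listed up to local isomorphism and $p,q\geq2$.

\setlength{\extrarowheight}{3pt}
\begin{table}[h!]
\caption{The least dimension of a real birational action}
\label{table:b}
\begin{tabular}{|c|c||c|c|}
\hline
$H$ & $b(H)$ & $H$ & $b(H)$\\ \hline
$\SL_n(\RR)$, $n\geq3$ & $n-1$ & $E_{6(6)}$, $E_{6(-26)}$ & $16$\\ \hline
$\Sp_{2n}(\RR)$, $n\geq2$ & $2n-1$ & $E_{6(2)}$, $E_{6(-14)}$ & $21$\\ \hline
$\SO(p,q)$, $p+q\geq7$ & $p+q-2$ & $E_{7(7)}$, $E_{7(-25)}$ & $27$\\ \hline
$\SU(p,q)$, $p+q\geq5$ & $2(p+q)-3$ & $E_{8(8)}$, $E_{8(-24)}$ & $57$\\ \hline
$\SU(2,2)$ & $4$ & $F_{4(4)}$ & $15$\\ \hline
complex, with split form $H_0$ & $2b(H_0)$ & $G_{2(2)}$ & $5$\\ \hline\hline
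$\SL_n(\HH)$, $n\geq3$ & $2n-1$ & $\SO^*(2n)$, $n\geq5$ & $2n-2$\\ \hline
$\Sp(p,q)$ & $2(p+q)-1$ & $E_{7(-5)}$ & $27$\\ \hline
\end{tabular}
\end{table}

\subsection{Actions of lattices}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By the arithmeticity theorem of G.~Margulis \cite[Chapter IX]{mar}, applied to a non-uniform lattice, there are a simply connected, almost $\QQ$-simple and $\QQ$-isotropic group $\bG$ and a central isogeny $\bG_\RR\to\bH$ such that the image of $\bG(\ZZ)$ is commensurable with $\Gamma$. Let $\Gamma'$ be the preimage of $\Gamma$ in $\bG(\ZZ)$. This is an arithmetic group with property (T), and its congruence kernel is finite by Theorem \ref{thm:csp}.

A birational action of $\Gamma$ on a real variety $X$ with infinite image gives such an action of $\Gamma'$. Applying Theorem \ref{thm:general} with $\kk=\RR$ to the complex conjugation, we get $\dim X\geq b(H)$. Conversely, let $I$ be the orbit found in the previous subsection. The real variety $\cP_I$ has dimension $b(H)$. The group $H$ is simple as an abstract group and acts on $\cP_I$ nontrivially, hence faithfully. This proves (1).

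For all groups in Table \ref{table:b} except those of the last two rows, $I$ consists of distinguished vertices of the Tits index \cite[Table II]{tits}. Indeed, for quasi-split groups, and in particular for complex ones, all vertices are distinguished. For $\SO(p,q)$ and for $\SU(p,q)$ with $p+q\geq5$, the real points of $\cP_I$ are the isotropic lines. For the remaining groups $E_{6(-26)}$, $E_{6(-14)}$, $E_{7(-25)}$ and $E_{8(-24)}$, the sets of distinguished vertices are $\{1,6\}$, $\{1,2,6\}$, $\{1,6,7\}$ and $\{1,6,7,8\}$.

So in these cases $\cP_I$ has a real point. Its stabiliser is a parabolic subgroup of $H$ of codimension $b(H)$, whence $v(H)=b(H)$. Moreover, $\cP_I$ is $\RR$-rational, so $\Gamma$ embeds into $\Cr_{v(H)}(\RR)$, and therefore into $\Cr_n(\RR)$ for all $n\geq v(H)$. Together with (1), this proves (2).
\end{proof}

\begin{ex}
Let $n\geq3$. A subgroup of finite index in $\SL_n(\ZZ[i])$ embeds into $\Cr_{n-1}(\CC)$ and into $\Cr_{2n-2}(\RR)$, but all its homomorphisms to $\Cr_{2n-3}(\RR)$ have finite image. The group $\SU(2,q)$, $q\geq3$, has real rank two, while its non-uniform lattices have no infinite birational actions on real varieties of dimension less than $2q+1$.
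\end{ex}

\subsection{Embeddings of Cremona groups}

\begin{proof}[Proof of Corollary \ref{cor:cremona}]
Let $F/\kk$ be a finite extension of degree $\delta$. A birational self-map of $\mathbb A^m_F$ is an isomorphism between two dense affine open subsets. Its Weil restriction is a birational self-map of $\Res_{F/\kk}\mathbb A^m_F\cong\mathbb A^{\delta m}_\kk$, which becomes over $\overline\kk$ the product of the conjugates of the given map. This yields an embedding $\Cr_m(F)\hookrightarrow\Cr_{\delta m}(\kk)$ and proves that the conditions in (1) and (2) are sufficient.

Let us show that they are necessary. In case (2), put
\[
\bG=\Res_{F/\QQ}\SL_{m+1},\qquad\Gamma=\SL_{m+1}(\cO_F).
\]
Since $m\geq2$, all simple factors of $\bG(\RR)$ have real rank at least two, so $\Gamma$ has property (T) \cite[Chapter 1]{bhv}. Its congruence kernel is finite by Theorem \ref{thm:csp}, and its image in $\PGL_{m+1}(F)\subset\Cr_m(F)$ is infinite. The Dynkin diagram of $\bG$ consists of $\delta$ copies of $A_m$, indexed by the embeddings of $F$. By assumption, some $\sigma$ permutes these copies transitively. A nonempty $\sigma$-invariant set of vertices meets each copy, so $b(\bG,\langle\sigma\rangle)\geq\delta m$. Theorem \ref{thm:general} now gives $n\geq\delta m$.

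In case (1) with $m\geq2$, the same argument applies to $\SL_{m+1}(\ZZ[i])$, the field $\kk=\RR$ and the complex conjugation, and gives $n\geq2m$. Finally, $\Cr_1(\CC)$ contains the group $\mathfrak A_5$, whereas every finite subgroup of $\Cr_1(\RR)=\PGL_2(\RR)$ is cyclic or dihedral. This settles the case $m=1$.
\end{proof}

\end{document}
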